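\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\CSA}{|\mathrm{CSA}|}
\newcommand{\tSA}{t_{\mathrm{SA}}}

\begin{document}
\title{\bf Succinct Indexes for Top-$K$ Color Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A top-$K$ color query asks for the $K$ distinct colors of highest priority in a range of an array with $N$ entries and $\sigma$ colors. Karpinski and Nekrich report these colors, sorted, in $O(K)$ time with $O(N\log\sigma)$ bits. We obtain the same query time with only $O(N(\log\log\sigma)^{1+\eps})$ bits on top of the read-only array. The total space drops to $NH_k+o(N\log\sigma)$ bits, where $H_k$ is the empirical entropy of the array. When the colors may be reported in any order, we determine the optimal trade-off: for $1\le t\le\log\log\sigma$, query time $O(tK)$ needs and can be achieved with $\Theta((N/t)\log\log\sigma)$ additional bits. As an application, we improve the best known compressed indexes for ranked document listing.
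\end{abstract}

\section{Introduction}
Let $A$ be an array of $N$ colors from $\{0,\ldots,\sigma-1\}$. As in~\cite[Section~6]{KN11}, we identify a color with the rank of its priority, so larger colors are more important. A \emph{top-$K$ color query} gives an interval $[a,b]$ and an integer $K\ge1$. It asks for the $K$ largest distinct colors of $A[a..b]$, or for all of them if there are fewer. The query is \emph{sorted} if the colors must be output in decreasing order, and \emph{unsorted} otherwise.

Karpinski and Nekrich~\cite{KN11} answer sorted queries in $O(K)$ time with $O(N\log\sigma)$ bits. This is optimal up to a constant factor because the answers determine $A$. That argument accounts only for the cost of the array, and leaves open how much space the queries need beyond it. We therefore study \emph{indexes}: data structures that may \emph{probe} (read) entries of $A$, and whose size does not include $A$. This is the relevant measure in document retrieval, where $A$ is never stored and its entries are computed from a compressed suffix array.

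\medskip\noindent{\bf Previous and Related Work.}
Indexes of $O(N)$ bits are known if we drop either the priorities or the distinctness requirement. Sadakane~\cite{S07}, building on Muthukrishnan~\cite{M02}, lists the distinct colors of a range with $O(1)$ probes per color. The $K$ largest entries of a range, repetitions included, can be found in $O(K)$ time from a range maximum structure~\cite{FH11} by heap selection~\cite{F93}. El-Zein et al.~\cite{EMN17} give a succinct structure for color reporting without priorities. Patil et al.~\cite{PTSNV14} solve a generalization of the top-$K$ color problem in $O(N)$ words.

Smaller structures for top-$K$ colors have been developed for the following special case, in which the query intervals come from the nodes of a suffix tree.
\begin{problem}[Ranked Document Listing]
Preprocess $s$ ranked documents of total length $N$. Given a pattern $P$ and an integer $K$, list in order of rank the $K$ best documents containing $P$.
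\end{problem}
Suppose that a compressed suffix array takes $\CSA$ bits, finds the interval of $P$ in time $t_P$, and returns an entry in time $\tSA$. Hon et al.~\cite{HSV09} add $o(N)+O(s\log(N/s))$ bits and spend polylogarithmic time per document. Karpinski and Nekrich asked whether a compressed structure can be significantly faster. Belazzougui et al.~\cite{BNV13} obtained time $O(t_P+K\tSA\log K\log^{\eps}N)$ in the same space. Navarro and Nekrich~\cite{NN25} use $\CSA+O(N\log\log N)$ bits and $O(t_P+K(\tSA+\log\log N))$ time. Their structure can also rank documents by term frequency, which we do not consider.

\medskip\noindent{\bf Our Results.}
Put $J=\lceil\log\log\sigma\rceil$ and let $\eps>0$ be any constant. We answer sorted queries on arbitrary intervals in $O(K)$ time with an index of $O(NJ^{1+\eps})$ bits. For unsorted queries and $1\le t\le J$, we achieve $O(tK)$ time with $O(NJ/t)$ bits, and we prove a matching lower bound. Thus priorities and distinctness together require more space than either does alone. The lower bound also applies to sorted queries, where a gap of $J^{\eps}$ remains at query time $O(K)$. Table~\ref{tbl} lists the bounds.

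For ranked document listing, we reduce the additive $\log\log N$ per document in~\cite{NN25} to $(\log\log s)^{\eps}$, and the extra space to $O(N\log\log s)$ bits. The extra space can be lowered to $O(N)$ bits at a cost of $O(\log\log s)$ suffix array accesses per document. In the space of~\cite{HSV09,BNV13}, we replace the factor $\log K\log^{\eps}N$ by $(\log\log N)^{O(1)}$.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}\hline
 & Output & Query Time & Bits in Addition to $A$\\ \hline
\cite{KN11} & sorted & $O(K)$ & $O(N\log\sigma)$\\
Theorem~\ref{thm:unsorted} & unsorted & $O(tK)$ & $O(NJ/t)$\\
Theorem~\ref{thm:sorted} & sorted & $O(K)$ & $O(NJ^{1+\eps})$\\
Theorem~\ref{thm:sorted} & sorted & $O(KJ^{\eps})$ & $O(NJ)$\\
Theorem~\ref{thm:sorted} & sorted & $O(KJ)$ & $O(N)$\\
Theorem~\ref{thm:small} & sorted & $K(\log\log N)^{O(1)}$ & $o(N)$\\ \hline
Theorem~\ref{thm:lower} & either & $tK$ probes & $\Omega(NJ/t)$\\ \hline
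\end{tabular}
\caption{Indexes for top-$K$ color queries; $J=\lceil\log\log\sigma\rceil$ and $1\le t\le J$.}
\label{tbl}
\end{table}

\medskip\noindent{\bf Overview.}
Section~\ref{sec:tools} collects known tools. Section~\ref{sec:dense} handles intervals that are longer than $K$ by at most a polylogarithmic factor, and Section~\ref{sec:unsorted} reduces all queries to this case. Section~\ref{sec:sorted} sorts the output in linear time. Section~\ref{sec:small} gives the compressed variants, Section~\ref{sec:lower} the lower bound, and Section~\ref{sec:doc} the application.

We use a RAM with words of $\Theta(\log N)$ bits. Unlike~\cite{KN11}, we allow multiplication and division, and we do not optimize construction time. Queries are deterministic and their time bounds are worst-case. A probe takes unit time, and the temporary memory of a query is not counted. Logarithms are binary, and $4\le\sigma\le N$ unless stated otherwise. Positions start at $0$, and an \emph{$n$-block} is an interval $[kn,(k+1)n-1]$. Records of the same kind are padded to equal length, so they can be located without pointers. For a power of two $n\ge4$, let $\lambda(n)$ be the smallest power of two that is at least $\log^4n$.

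\section{Stored Answers, Hashing and Inversion}
\label{sec:tools}

\begin{lemma}\label{lem:top}
For any $g\ge1$, sorted queries on unions of consecutive $g$-blocks can be answered in $O(K)$ time with $O(\lceil N/g\rceil\sigma\log\sigma)$ bits.
\end{lemma}
\begin{proof}
Replace each block by the list of its distinct colors, padded to length $\sigma$ by repetition. Store the resulting array in the structure of~\cite[Theorem~2]{KN11}, which takes $O(\log\sigma)$ bits per entry and answers sorted queries in $O(K)$ time.
\end{proof}

The next lemma stores the answers to selected queries, as in~\cite{HSV09,KN11}.

\begin{lemma}\label{lem:sparse}
Let $n\ge4$ be a power of two dividing $N$. There is an index of $O(N/\log n)$ bits that, for every power of two $\kappa$, answers in $O(\kappa)$ time sorted top-$\kappa$ queries on unions of consecutive $\kappa\lambda(n)$-blocks inside an $n$-block.
\end{lemma}
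\begin{proof}
Write $\lambda=\lambda(n)$. Consider every $\kappa\le n/\lambda$ and every run of $2^e$ consecutive $\kappa\lambda$-blocks inside an $n$-block. Store one position for each of its top $\kappa$ colors, in order of color, as an offset in the $n$-block. There are $O(\log^2n)$ pairs $(\kappa,e)$, and each costs $O((N/(\kappa\lambda))\cdot\kappa\log n)$ bits. The total is $O(N/\log n)$. A query interval is the union of two stored runs. We probe both lists and merge them, discarding duplicates.
\end{proof}

We quote the following results.

\begin{lemma}\label{lem:tools}
\mbox{}
\begin{itemize}
\item[(a)] {\rm\cite{PT14}} A set of $\log^{O(1)}N$ integers of $O(\log N)$ bits can be maintained under insertions and rank queries in $O(1)$ time per operation.
\item[(b)] {\rm\cite{HT01}} For any set of $k$ integers of $\beta=O(\log N)$ bits, some bijection onto $[0,k-1]$ (a minimal perfect hash function) can be stored in $O(k+\log\beta)$ bits and evaluated in $O(1)$ time.
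\item[(c)] {\rm\cite{H80,MRRR12}} For a permutation $\pi$ of $[0,m-1]$ and $t\ge1$, a structure of $O(m+(m/t)\log m)$ bits computes $\pi^{-1}(y)$ with $O(t)$ evaluations of $\pi$ and $O(t)$ further time.
\item[(d)] {\rm\cite{FN99,KK26}} For $f:[0,m-1]\to[0,m-1]$ and $\tau=O(m^{1/3})$, a structure of $O((m/\tau)\log m)$ bits lists $f^{-1}(y)$ in $\tau^3\log^{O(1)}m$ time per element, given constant-time access to $f$.
\item[(e)] {\rm\cite{Han04}} Any $k$ integers of $O(\log N)$ bits can be sorted deterministically in $O(k\log\log k)$ time.
\end{itemize}
\end{lemma}

\section{An Index for Short Intervals}
\label{sec:dense}
Fix $t\ge1$ and a power of two $n$ dividing $N$. Put $\lambda=\lambda(n)$ and $m=\lambda^2$, and assume $\lambda^3<n$. We are given a power of two $\kappa\ge m$ and an interval $[a,b]$ that lies inside an $n$-block and also inside a $\kappa\lambda$-block. We will find $O(\kappa)$ positions of $[a,b]$ at which all of its top $\kappa$ colors appear.

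\medskip\noindent{\bf Our Approach.}
We split the positions into groups of size $\lambda$, first by location and then by color. The interval meets only $O(\kappa)$ groups, so we can inspect a summary of each and decide which ones matter. Storing the members of the groups would cost $\Theta(\log\lambda)$ bits per position. Instead, we compute the group of a position from one probe and invert this map. Combining hashing with permutation inversion in this way follows the indexes for select queries on strings~\cite{GOR10}. The additional task here is to skip repeated colors without paying for them.

\medskip\noindent{\bf Data Structure.}
For $0\le\ell\le\log n$, call position $i$ \emph{$\ell$-extreme} if it holds the first or the last occurrence of $A[i]$ in its $2^\ell$-block. Every position is $0$-extreme, and an $(\ell+1)$-extreme position is $\ell$-extreme. The \emph{depth} of $i$ is the largest $\ell$ for which it is $\ell$-extreme. Depths are not stored.

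We call the $m$-blocks \emph{chunks}. The \emph{key} of position $i$ is the pair $(A[i],i)$, compared lexicographically. Sort the positions of a chunk by decreasing key and cut them into \emph{layers} $0,\ldots,\lambda-1$ of $\lambda$ positions each. The \emph{floor} of a layer is its smallest key. Its \emph{$\ell$-weight} is the number of its $\ell$-extreme positions. We identify a position with its offset in the chunk, write $f(i)$ for its layer, and store three components.
\begin{enumerate}
\item The \emph{directory} holds, for every layer, the position of its floor and all its $\ell$-weights.
\item Every layer $j$ has a minimal perfect hash function $h_j$ on its positions. Then
\[ \pi(i)=\lambda f(i)+h_{f(i)}(i) \]
is a permutation of $[0,m-1]$. We store the structure of Lemma~\ref{lem:tools}(c) for $\pi$.
\item For every layer $j$ and power of two $u\le\lambda$, let $S_{j,u}$ be the image under $h_j$ of the $u$ deepest positions of the layer, with ties broken arbitrarily. We store the gaps between consecutive elements of $S_{j,u}$ in Elias $\gamma$-code.
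\end{enumerate}

\noindent{\bf Space Usage.}
The directory takes $O(\log n\log\lambda)$ bits per layer, hence $O(N/\log n)$ bits overall. The second component takes $O(m+(m/t)\log m)$ bits per chunk. The $u$ gaps of $S_{j,u}$ sum to at most $\lambda$, so by concavity their codes take at most $u(1+2\log(\lambda/u))$ bits. Summing over $u=\lambda/2^e$ gives at most $\lambda\sum_{e\ge0}(1+2e)2^{-e}=O(\lambda)$ bits per layer. The total is $O(N+(N/t)\log\log n)$ bits.

\medskip\noindent{\bf Listing a Layer.}
To \emph{open} a chunk, we probe its $\lambda$ floors and insert them into the structure of Lemma~\ref{lem:tools}(a). This takes $O(\lambda)$ time. Afterwards $f(i)$, and therefore $\pi(i)$, can be computed in $O(1)$ time with one probe.

Suppose that layer $j$ of an open chunk has $\ell$-weight $w>0$, and let $u$ be the power of two with $w\le u<2w$. We decode $S_{j,u}$ and compute $\pi^{-1}(\lambda j+y)$ for each $y\in S_{j,u}$. The $\ell$-extreme positions of the layer are its $w$ deepest ones. So in $O(tw)$ time we obtain fewer than $2w$ positions of the layer, including all the $\ell$-extreme ones.

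\medskip\noindent{\bf Answering Queries.}
Call a chunk \emph{full} if it is contained in $[a,b]$.
\begin{enumerate}
\item Output all positions of $[a,b]$ outside full chunks. There are fewer than $2m\le2\kappa$ of them. Stop if there is no full chunk.
\item Let $\ell$ be the highest bit position in which $a$ and $b$ differ. Below, weight means $\ell$-weight.
\item Open the full chunks. There are at most $\kappa/\lambda$ of them, with at most $\kappa$ layers in total, so this takes $O(\kappa)$ time.
\item Among these layers, find the largest floor $\theta$ such that the layers with floor at least $\theta$ have total weight at least $4\kappa$. Weighted selection does this in $O(\kappa)$ time. Select those layers, and in each full chunk also select the first layer with floor below $\theta$, if there is one. If $\theta$ does not exist, select all layers.
\item List every selected layer of positive weight, and output the positions obtained.
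\end{enumerate}
Floors are distinct and weights are at most $\lambda$. The selected layers therefore have total weight at most $4\kappa+\lambda+(\kappa/\lambda)\lambda\le6\kappa$. Thus we output $O(\kappa)$ positions in $O(t\kappa)$ time.

To prove correctness, note that $[a,b]$ is a suffix of one $2^\ell$-block followed by a prefix of the next. Hence every color of $A[a..b]$ has at least one and at most four $\ell$-extreme positions in $[a,b]$. Let $i$ be such a position for one of the top $\kappa$ colors, and suppose that $i$ is not output. Then $i$ lies in an unselected layer of a full chunk, so $\theta$ exists and the key of $i$ is below $\theta$. At least $4\kappa$ other $\ell$-extreme positions of $[a,b]$ have keys at least $\theta$, and thus colors at least $A[i]$. The top $\kappa$ colors then have more than $4\kappa$ such positions, a contradiction. We have proved the following.

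\begin{lemma}\label{lem:dense}
Let $n$ be a power of two dividing $N$, with $\lambda=\lambda(n)$ and $\lambda^3<n$. There is an index of $O(N+(N/t)\log\log n)$ bits with the following property. Given a power of two $\kappa\ge\lambda^2$ and an interval inside both an $n$-block and a $\kappa\lambda$-block, it finds in $O(t\kappa)$ time $O(\kappa)$ positions of the interval that include all its top $\kappa$ colors.
\end{lemma}

\section{An $O((N/t)\log\log\sigma)$ Bit Index}
\label{sec:unsorted}
Together, Lemmas~\ref{lem:sparse} and~\ref{lem:dense} reduce a query inside an $n$-block to at most two queries inside blocks of length $\log^{O(1)}n$. We apply this reduction three times. Let $1\le t\le J$.

\medskip\noindent{\bf Data Structure.}
Let $n_0$ be the smallest power of two that is at least $\min(\sigma^2,N)$, and put
\[ n_{k+1}=\min(n_k,\lambda(n_k)^3)\qquad(k=0,1,2). \]
Then $\log n_0=O(\log\sigma)$, $\log n_1=O(J)$, $\log n_2=O(\log(2J))$ and $n_3=O(\log^{12}(2J))$. We extend $A$ by virtual zeros so that $n_0$ divides $N$. This changes $N$ by a constant factor.

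If there is more than one $n_0$-block, we store the structure of Lemma~\ref{lem:top} with $g=n_0$. For each $k\le2$ with $n_{k+1}<n_k$, we store the structures of Lemmas~\ref{lem:sparse} and~\ref{lem:dense} with $n=n_k$. Finally, if $t<n_3$, we store a list for every subinterval of every $n_3$-block. It contains one offset for each color of the subinterval, in decreasing order of color.

\medskip\noindent{\bf Space Usage.}
Lemma~\ref{lem:top} is used only when $n_0\ge\sigma^2$, and then takes $O(N)$ bits. Each of the three levels takes $O(N+NJ/t)=O(NJ/t)$ bits. The final lists take $O(n_3^3)$ bits per position. They are stored only if $t<n_3$, and in that case $n_3^3\le n_3^4/t=O(J/t)$.

\medskip\noindent{\bf Answering Queries.}
We may assume $K\le\sigma$. Let $\kappa$ be the power of two with $K\le\kappa<2K$. We cut $[a,b]$ into $O(1)$ pieces. For each piece we produce a list of its colors that includes its top $K$.
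\begin{enumerate}
\item If there is more than one $n_0$-block, use Lemma~\ref{lem:top} for the union of those contained in $[a,b]$. At most two intervals remain, each inside an $n_0$-block.
\item For $k=0,1,2$ with $n_{k+1}<n_k$, put $\lambda=\lambda(n_k)$ and process each remaining interval as follows. Use Lemma~\ref{lem:sparse} for the union of the $\kappa\lambda$-blocks it contains, if any. This leaves at most two intervals, each inside a $\kappa\lambda$-block. If $\kappa>\lambda^2$, finish them with Lemma~\ref{lem:dense}. Otherwise $\kappa\lambda\le n_{k+1}$, so each lies inside an $n_{k+1}$-block and is passed on.
\item At most $16$ intervals remain, each inside an $n_3$-block. If $t\ge n_3$, scan them. Otherwise probe the first $K$ entries of their stored lists.
\item The lists contain $O(tK)$ colors in total. Remove duplicates using an array of $\sigma\le N$ bits, which is cleared again afterwards. Return the $K$ largest colors, found by linear-time selection.
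\end{enumerate}
A top-$K$ color of $[a,b]$ is a top-$K$ color of every piece in which it occurs, so the answer is correct. Every step takes $O(tK)$ time.

\begin{theorem}\label{thm:unsorted}
For every integer $1\le t\le\lceil\log\log\sigma\rceil$, there is an index of $O((N/t)\log\log\sigma)$ bits that answers unsorted top-$K$ color queries in $O(tK)$ time.
\end{theorem}

\section{Sorted Queries in $O(K)$ Time}
\label{sec:sorted}
Take $t=1$ in Section~\ref{sec:unsorted}. Since $n_3\ge4$, step~3 uses the stored lists, and all lists are sorted except those from Lemma~\ref{lem:dense}. Each of these consists of $O(\kappa)$ positions inside a $\kappa^2$-block, because $\lambda\le\kappa$. It suffices to sort such a list by color. We can then replace step~4 by a merge of $O(1)$ sorted lists.

\medskip\noindent{\bf Our Approach.}
Radix sort takes $O(\kappa)$ time on integers of $O(\log\kappa)$ bits. We therefore shorten the colors, in the spirit of Kirkpatrick and Reisch~\cite{KR84}. As in monotone hashing~\cite{BBPV09}, a stored prefix length replaces a binary search over prefixes. Each order of magnitude of $\log\kappa$ needs its own shortened values. We derive them from one another, using the skipping patterns known from range searching~\cite{Ch88,CLP11}.

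\medskip\noindent{\bf Shortening Labels.}
Let $\beta=D\gamma=O(\log N)$ for integers $D\ge4$ and $\gamma\ge1$, and let $M=2^\gamma$. Suppose that every position $i$ of an $M$-block has a $\beta$-bit \emph{label} $x(i)$. View a label as a string of $D$ characters of $\gamma$ bits. A string of characters is \emph{heavy} if it is empty or is a prefix of more than $\beta^2$ distinct labels of the block. A complete label is never heavy. The number of heavy strings is at most $1+DM/\beta^2=1+M/(\beta\gamma)\le M$.

Order the heavy strings lexicographically, with each string preceding its extensions. Let $p(i)$ be the longest heavy prefix of $x(i)$, and let $z(i)$ be the character that follows it. The shortened label is the $2\gamma$-bit pair
\[ y(i)=(\mbox{rank of }p(i)\mbox{ among the heavy strings},\ z(i)). \]
We store the length of every $p(i)$ in $O(\log D)$ bits. We also store a minimal perfect hash function on the heavy strings, with a table of their ranks. These take $O(M/\beta+\gamma+\log\beta)$ bits. As $\log\beta=\log D+\log\gamma$, the total is $O(M\log D)$ bits. Given $i$ and $x(i)$, we compute $p(i)$ and $y(i)$ in $O(1)$ time.

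The map from $x$ to $y$ does not preserve order. Nevertheless, a list of positions sorted by $y$ can be re-sorted by $x$ in linear time. Positions with equal $y$ share the prefix $p(i)z(i)$, which is not heavy, so they have at most $\beta^2$ distinct labels. We sort each such run by Lemma~\ref{lem:tools}(a) and counting sort. For each heavy string $p$ that occurs, this gives the list $L_p$ of the positions with $p(i)=p$, sorted by $x$. The lists appear in lexicographic order of $p$.

We merge them with a stack that is kept sorted, with the smallest label on top. Let $\bar p$ be $p$ padded with zeros to $\beta$ bits. To process $L_p$, we pop and output all positions with labels below $\bar p$, and then push $L_p$ from its largest label to its smallest. After the last list we output the rest of the stack.

No label of an earlier list starts with $p$, since its longest heavy prefix would then be $p$ or an extension of $p$. Thus the labels that are not popped exceed all labels starting with $p$, and the stack stays sorted. All labels in $L_p$ and in later lists are at least $\bar p$, so no position is output too early. Each position is pushed and popped once.

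\begin{lemma}\label{lem:hop}
With $O(\log(\beta/\gamma))$ bits per position, the $\beta$-bit labels $x(i)$ of a $2^\gamma$-block can be mapped to $2\gamma$-bit labels $y(i)$ in $O(1)$ time each. Any $k$ positions of the block, given with their labels $x(i)$ and sorted by $y$, can be sorted by $x$ in $O(k)$ time.
\end{lemma}

\noindent{\bf Data Structure.}
For $0\le j\le J$ let $M_j=2^{2^j}$, so that $M_{J-1}<\sigma\le M_J$. We define labels $x_j(i)$ of $2^{j+1}$ bits, starting from $x_J(i)=A[i]$. Choose a tree on $\{0,\ldots,J\}$ in which every $j<J$ has a parent $j'>j$. We obtain $x_j$ from $x_{j'}$ by applying Lemma~\ref{lem:hop} in every $M_j$-block, with $\beta=2^{j'+1}$ and $\gamma=2^j$; the last block is padded. This costs $O(N(j'-j))$ bits. The labels themselves are not stored. So the space is $O(NW)$ bits, where $W=\sum_{j<J}(j'-j)$.

\medskip\noindent{\bf Sorting a List.}
We are given $O(\kappa)$ positions inside a $\kappa^2$-block, with $\kappa\ge2$. Let $j$ be the smallest index below $J$ with $M_j\ge\kappa^2$, or $J$ if there is none. Then $M_{j-1}<\kappa^2$, so the labels $x_j$ have fewer than $8\log\kappa$ bits. For every $j\le k<J$, the positions lie in a single $M_k$-block.

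We probe the positions and compute their labels along the tree path from $J$ down to $j$. We radix sort them by $x_j$, and then go back up the path, re-sorting at each edge by Lemma~\ref{lem:hop}. If the tree has height $\Delta$, this takes $O(\kappa\Delta)$ time and $O(\kappa)$ probes.

\medskip\noindent{\bf Choice of the Tree.}
Let $d=\lceil1/\eps\rceil$ and $R=\lceil(J+1)^{1/d}\rceil=O(J^\eps)$. For $j<J$, the number $u=J-j$ has at most $d$ digits in base $R$. Let $R^e$ be the largest power of $R$ dividing $u$. Each $e<d$ arises for at most $J/R^e$ values of $u$. We set $j'=J-u'$, choosing $u'$ in one of two ways.
\begin{itemize}
\item Obtain $u'$ by setting the lowest nonzero digit of $u$ to zero. Then $j'-j<R^{e+1}$, so $W\le dRJ$ and $\Delta\le d$.
\item Let $u'=u-R^e$. Then $W\le dJ$. Each step lowers the digit sum by one, so $\Delta\le dR$.
\end{itemize}
These give the first two parts of the next theorem. The third follows from Theorem~\ref{thm:unsorted} with $t=J$, by sorting the at most $\min(K,\sigma)$ reported colors with Lemma~\ref{lem:tools}(e).

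\begin{theorem}\label{thm:sorted}
For every constant $\eps>0$, sorted top-$K$ color queries can be answered
\begin{itemize}
\item[(a)] in $O(K)$ time with an index of $O(N(\log\log\sigma)^{1+\eps})$ bits;
\item[(b)] in $O(K(\log\log\sigma)^{\eps})$ time and $O(K)$ probes with an index of $O(N\log\log\sigma)$ bits;
\item[(c)] in $O(K\log\log\sigma)$ time with an index of $O(N)$ bits.
\end{itemize}
\end{theorem}
The doubling technique described in~\cite[Section~8]{KN11} applies unchanged, so $K$ need not be known in advance.

\section{Compressed Data Structures}
\label{sec:small}
{\bf Storing the Array.}
Let $H_k\le\log\sigma$ be the $k$-th order empirical entropy of $A$. For $k=o(\log_\sigma N)$, Ferragina and Venturini~\cite{FV07} store $A$ in $NH_k+o(N\log\sigma)$ bits so that any $O(\log_\sigma N)$ consecutive entries can be read in $O(1)$ time. If $\sigma\ge\log\log N$, the index of Theorem~\ref{thm:sorted}(a) adds only $o(N\log\sigma)$ bits.

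If $2\le\sigma<\log\log N$, we use Lemma~\ref{lem:top} with $g=\lfloor\log N/(2\lceil\log\sigma\rceil)\rfloor$, which takes $o(N)$ bits. A $g$-block has at most $\sqrt N$ possible contents. A table of $o(N)$ bits therefore holds the sorted colors of every subinterval of every possible block. A query merges at most three sorted lists.

\begin{corollary}\label{cor:entropy}
For $2\le\sigma\le N$ and $k=o(\log_\sigma N)$, sorted top-$K$ color queries can be answered in $O(K)$ time with $NH_k+o(N\log\sigma)$ bits in total, including the array.
\end{corollary}

\noindent{\bf An Index of $o(N)$ Bits.}
Pad $N$ to a power of two, and let $\lambda=\lambda(N)$, $m=\lambda^2$ and $n_1=\lambda^3$. We may assume $n_1<N$. Note that $\log m$ and $\log n_1$ are $\Theta(\log\log N)$. We store the structures of Lemma~\ref{lem:sparse} for $n=N$ and $n=n_1$, and the directory of Section~\ref{sec:dense} for $n=N$.

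We replace the other two components of a chunk. For each layer we store its $\lceil\lambda/\log^2m\rceil$ deepest positions explicitly, by decreasing depth. For the layer function $f$ we store the structure of Lemma~\ref{lem:tools}(d) with $\tau=\log^2m$. Both take $O(m/\log m)$ bits per chunk, so the whole index has $O(N/\log\log N)$ bits.

To list a layer of weight $w\le\lambda/\log^2m$ in an open chunk, we read its first $w$ stored positions. For larger $w$ we list the entire layer by inverting $f$. In both cases the time is $w\log^{O(1)}m$. The procedure of Section~\ref{sec:dense} thus finds a set containing the top $\kappa$ colors in $\kappa\log^{O(1)}m$ time.

A query runs one level of step~2 of Section~\ref{sec:unsorted} with $n=N$. At most two intervals remain, each inside an $n_1$-block. Lemma~\ref{lem:sparse} covers them except for $O(\kappa\lambda(n_1))=O(K(\log\log N)^4)$ positions, which we scan. Finally we sort all collected colors by Lemma~\ref{lem:tools}(e) and output the $K$ largest distinct ones.

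\begin{theorem}\label{thm:small}
There is an index of $O(N/\log\log N)$ bits that answers sorted top-$K$ color queries in $K(\log\log N)^{O(1)}$ time.
\end{theorem}

\section{A Lower Bound}
\label{sec:lower}
Suppose that every array has an index of at most $r$ bits, with which a deterministic algorithm answers every unsorted top-$K$ query using at most $tK$ probes. Computation and access to the index are free. Let $\sigma$ be sufficiently large, and let $t$ be an integer with $1\le t\le(\log\sigma)^{1/3}$.

We encode a string over about $\log\sigma/\log\log\sigma$ letters in $A$, so that queries of different lengths locate different letters. We then apply a compression argument of the kind used for function inversion~\cite{Y90,GT00} and for string indexes~\cite{GOR10}.

\medskip\noindent{\bf Hard Instances.}
Let $h$ be the largest integer with $2h^h\le\sigma$. Then $h=\Theta(\log\sigma/\log\log\sigma)$ and $t\le\sqrt h$. By fixing a suffix of at most half of the array, we may assume that $h^h$ divides $N$. Put $\nu=N/h$.

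Let $\mathcal F$ be the set of maps $f:[0,N-1]\to[1,h]$ that take each value exactly $\nu$ times. Its size is the largest of at most $(N+1)^h$ multinomial coefficients with sum $h^N$, so $|\mathcal F|\ge h^N/(N+1)^h$. For $f\in\mathcal F$ define
\[ A[i]=\bigl(f(i),\ i\bmod h^{f(i)}\bigr). \]
We call $f(i)$ the \emph{class} of position $i$ and of its color. There are $\sum_{j=1}^hh^j\le\sigma$ possible colors. We order them so that a smaller class always has higher priority.

\medskip\noindent{\bf Locating a Class.}
The following procedure, \emph{round $j$}, finds all positions of class $j$. In each $h^j$-block, ask queries with $K=1,2,4,\ldots$ until the answer has fewer than $K$ colors or contains a color of class greater than $j$. The last answer includes all colors of class $j$ in the block, and each of them names its own position. When all blocks are done, probe the $\nu$ positions found.

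Suppose that a block has $c$ positions of class $j$ and $K^*$ distinct colors of class at most $j$. Then $K^*+1\le c+\sum_{k=0}^{j-1}h^k\le c+2h^{j-1}$. The doubling stops at the first $K>K^*$, so the values of $K$ sum to at most $4(K^*+1)$. Summing over the $N/h^j$ blocks, round $j$ makes at most
\[ 4t(\nu+2\nu)+\nu\le13t\nu \]
probes. Let $P_j$ be the set of positions it probes. This set contains $f^{-1}(j)$.

\medskip\noindent{\bf Choosing the Rounds.}
Fix $f$ and let $q=\lfloor h/(26t)\rfloor\ge h/(52t)$. For a set $Q$ of $q$ classes, call position $i$ \emph{good} if $f(i)\in Q$ and $i\notin P_j$ for all $j\in Q\setminus\{f(i)\}$.

There are at most $13t\nu h$ pairs $(j,i)$ with $i\in P_j$ and $f(i)\ne j$. A uniformly random $Q$ contains both $j$ and $f(i)$ with probability at most $(q/h)^2$. So among the $q\nu$ positions with class in $Q$, the expected number that are not good is at most $13t\nu q^2/h\le q\nu/2$. Hence some $Q$ has at least
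\[ G=\lceil q\nu/2\rceil\ge N/(104t) \]
good positions. Fix such a $Q$ and exactly $G$ of its good positions.

\medskip\noindent{\bf The Encoding.}
Run the rounds $j\in Q$ in increasing order. They make at most $13t\nu q$ probes. \emph{Mark} the first probe to each of the $G$ chosen positions. By the definition of good positions, a marked probe in round $j$ reads a position of class $j$.

We describe $f$ by four items: the index, the set $Q$, the set of marked probe numbers, and a list of the classes of the other $N-G$ positions. In this list the probed positions come first, in order of first probe, and the others follow from left to right.

This description determines $f$, because a decoder can replay the rounds. It answers a repeated probe from memory. For a marked probe the class is the number of the current round, and for any other probe it is the next entry of the list. The position and its class determine the color. The rest of the list gives the classes of the unprobed positions.

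The marks can be chosen in at most $\binom{13t\nu q}{G}\le(26et)^G$ ways. Therefore
\[ \frac{h^N}{(N+1)^h}\le 2^{r+1}\cdot2^h\cdot(26et)^G\cdot h^{N-G}, \]
that is,
\[ r\ge G\log\frac{h}{26et}-h\log(N+1)-h-1. \]
Since $t\le\sqrt h$, the first term is $\Omega((N/t)\log h)=\Omega((N/t)\log\log\sigma)$. The remaining terms are $O(\log^2N)=o(N/t)$.

\begin{theorem}\label{thm:lower}
Let $\sigma\le N$ be sufficiently large and let $1\le t\le(\log\sigma)^{1/3}$ be an integer. Every deterministic index that answers all unsorted top-$K$ color queries with at most $tK$ probes has $\Omega((N/t)\log\log\sigma)$ bits in the worst case.
\end{theorem}
Consequently Theorem~\ref{thm:unsorted} is optimal throughout its range. For sorted queries, Theorem~\ref{thm:sorted}(b) has optimal size among indexes making $O(K)$ probes. In Theorem~\ref{thm:sorted}(c), the time per color is optimal among indexes of $O(N)$ bits.

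\section{Document Retrieval}
\label{sec:doc}
We use the reduction of~\cite{M02,S07}. Number the $s\ge4$ documents by increasing importance and concatenate them with separators. (If other identifiers are required, a table of $s\lceil\log s\rceil$ bits translates the output.) Let $A[i]$ be the document in which the $i$-th smallest suffix starts. The documents containing $P$ are the colors in the suffix array interval of $P$, so ranked document listing is a sorted top-$K$ color query with $\sigma=s$.

We mark the document boundaries in a bit vector with constant-time rank, which takes $s\log(N/s)+O(s)+o(N)$ bits~\cite{RRR07}. A probe to $A$ is then one suffix array access and one rank query. Theorems~\ref{thm:sorted} and~\ref{thm:small} give the following.

\begin{corollary}
For every constant $\eps>0$, ranked document listing can be solved with each of the following pairs of bounds.
\begin{center}
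\begin{tabular}{|l|l|}\hline
{\rm Bits in Addition to $\CSA$} & {\rm Query Time}\\ \hline
$O(N(\log\log s)^{1+\eps})$ & $O(t_P+K\tSA)$\\
$O(N\log\log s)$ & $O(t_P+K(\tSA+(\log\log s)^\eps))$\\
$O(N)$ & $O(t_P+K\tSA\log\log s)$\\
$s\log(N/s)+O(s)+o(N)$ & $O(t_P+K\tSA(\log\log N)^{O(1)})$\\ \hline
\end{tabular}
\end{center}
\end{corollary}

\section{Conclusions}
An index that finds the top $K$ colors with $O(K)$ probes needs $\Theta(\log\log\sigma)$ bits per entry. This much space also suffices for $O(K)$ time if the output is unsorted. For sorted output we lose a factor $(\log\log\sigma)^\eps$ in either space or time, and we do not know whether the loss is necessary. It comes entirely from integer sorting, so by Theorem~\ref{thm:sorted}(b) no argument that counts only probes to $A$ can show that it is. The exact trade-off for indexes of $o(N)$ bits also remains open.

\end{document}
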